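\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bfseries The perimeter-to-area ratio of unions of congruent convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite union of congruent balls, the ratio of surface area to volume is at most that of a single ball.
Keleti asked whether squares have the corresponding property. Kiss and Vidny\'anszky (2015) showed that they do
not, and asked whether any planar convex set other than a disc has it. We answer this question affirmatively, in
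every dimension. The property holds for smooth convex bodies satisfying an explicit curvature bound. It also holds
on a nonempty set of convex bodies which is open in the Hausdorff metric, and hence for some polytopes.
On the other hand, it fails for every polytope circumscribed about a ball. For regular $m$-gons,
$\lfloor m/2\rfloor+2$ copies suffice to violate it, and a union of unit squares can have ratio greater than $4.375$.

\smallskip\noindent
{\em Key words and phrases.} Keleti's problem, perimeter-to-area ratio, congruent copies, Cheeger set, circumscribed polytope.

\noindent
{\em 2020 Mathematics Subject Classification.} Primary: 52A40, 52A38; secondary: 52A10, 52B60, 49Q20.
\end{abstract}

\section{Introduction}

When congruent convex bodies overlap, their union loses both volume and surface area, and it is natural to compare
the two losses. We write $V$ for the volume and $P$ for the surface area in $\R^n$, $n\ge2$ (area and perimeter
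if $n=2$), and we put $\lambda(E)=P(E)/V(E)$. A \emph{copy} of a convex body $K$ is an image of $K$ under an
isometry. Let
$$
\gamma(K)=\sup\left\{\frac{\lambda(U)}{\lambda(K)}:\ U\text{ is a union of finitely many copies of }K\right\}.
$$
Clearly $\gamma(K)\ge1$. We call $K$ a \emph{Keleti body} if $\gamma(K)=1$.

Balls are Keleti bodies. Indeed, the cones joining the uncovered part of each sphere to its centre lie in the
respective Dirichlet--Voronoi cells, and so they do not overlap (see \cite{Kneser,Gyenes}).
Keleti asked whether $\lambda(U)\le4$ for every finite union $U$ of unit squares, that is, whether the square is a
Keleti body. Gyenes \cite{GyenesThesis,Gyenes} proved that $\lambda(U)<5.6$, and that $\lambda(U)\le4$ if the squares
are parallel or concentric. He also found convex sets which are not Keleti bodies. Keleti's question
was then decided as follows.

\begin{theorem}[Kiss, Vidny\'anszky \cite{KV}]\label{thmKV}
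Neither the square nor the regular triangle is a Keleti body.
\end{theorem}

This left the disc as the only known planar example, and Kiss and Vidny\'anszky asked whether there is another one
\cite[Question 4.8]{KV}. Humke, Marcott, Mellem and Stiegler \cite{HMMS} likewise raised the problem of finding a
geometric condition under which Keleti's inequality holds. Our first result gives such a condition. For a convex body of class
$C^2$, let $H$ denote the sum of the principal curvatures of its boundary.

\begin{theorem}\label{thmsmooth}
Let $K\subset\R^n$ be a convex body of class $C^2$ with $H\le\lambda(K)$ everywhere on $\partial K$. If $U$ is a
finite union of copies of $K$, then
$$
\lambda(U)\le\lambda(K).
$$
The inequality is strict if two distinct copies have a common interior point.
\end{theorem}

The unit ball has $H=n-1$ and $\lambda=n$, so the theorem applies to all its small $C^2$ perturbations.
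An ellipse with semiaxes $a\ge b$ has maximal curvature $a/b^2$ and perimeter at least $\pi(a+b)$, and hence it is a
Keleti body if $a/b\le(1+\sqrt5)/2$.

The proof of Theorem~\ref{thmsmooth} is short. By known results, the curvature bound means that no subset of $K$ has a
smaller ratio than $K$, that is, $K$ is its own Cheeger set. One then adds the copies one at a time and uses the
submodularity of the perimeter. This device is standard in the study of Cheeger sets, and its discrete counterpart
underlies Petridis' proof of Pl\"unnecke's inequality \cite{Petridis}.

This argument breaks down for polytopes, since cutting off a small neighbourhood of a vertex decreases the ratio.
Together with Theorem~\ref{thmKV}, this might suggest that a Keleti body cannot have vertices. Our main result shows that it can.

\begin{theorem}\label{thmopen}
Let $K_0\subset\R^n$ be a convex body of class $C^2$ with $H<\lambda(K_0)$ everywhere on $\partial K_0$, and suppose
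that the identity is the only isometry mapping $K_0$ onto itself. Then every convex body sufficiently close to
$K_0$ in the Hausdorff metric is a Keleti body. In particular, there are polytopes arbitrarily close to a ball
which are Keleti bodies.
\end{theorem}

Some restriction on the symmetries of $K_0$ is needed, because the conclusion is false for the ball. This is a
consequence of the next theorem. A polytope is \emph{circumscribed} if it contains a ball touching all its facets.

\begin{theorem}\label{thmcirc}
No circumscribed polytope in $\R^n$, $n\ge2$, is a Keleti body.
\end{theorem}

Theorem~\ref{thmcirc} covers all simplices and all regular polytopes. The case of regular polytopes in higher
dimensions was raised in \cite[Question 4.3]{KV}. For regular polygons we obtain quantitative statements.
Here we identify $\R^2$ with $\C$.

\begin{theorem}\label{thmreg}
Let $K$ be a regular $m$-gon centred at the origin, $m\ge3$.
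\begin{enumerate}
\item[{\rm (i)}] If $k\ge\lfloor m/2\rfloor+2$ and $a\in\C\setminus\{0\}$ is sufficiently small, then the union $U$ of the
$k$ polygons
$$
e^{2\pi ij/(km)}K+a\,e^{-2\pi ij/k},\qquad j=0,\ldots,k-1,
$$
satisfies $\lambda(U)>\lambda(K)$.
\item[{\rm (ii)}] We have $\gamma(K)\ge\left(1-m\sin^4\frac{\pi}{2m}\right)^{-1}$. In particular, the supremum of
$\lambda(U)$ over all finite unions $U$ of unit squares is at least $8/(2\sqrt2-1)=4.3753\ldots$
\end{enumerate}
\end{theorem}

The idea of slightly shifting concentric, evenly rotated polygons is due to Kiss and Vidny\'anszky, who conjectured
that it succeeds with $m+1$ regular $m$-gons for every $m$ \cite[Conjecture 4.1]{KV}. For $k=m+1$ and a
suitable argument of $a$, each polygon in (i) is shifted towards one of its vertices, as in their examples, and
(i) confirms this. The computer-generated unions of unit squares in \cite{KV} have ratios of up to about $4.3$.

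We do not determine $\gamma$ for the square, nor do we characterize all Keleti bodies.
We also do not know whether the number $\lfloor m/2\rfloor+2$ is minimal.

Section~\ref{secprelim} collects notation and the known results that we use. The positive statements,
Theorems~\ref{thmsmooth} and~\ref{thmopen}, are proved in Section~\ref{secpos}. Sections~\ref{seccirc}
and~\ref{secreg} contain the constructions for Theorems~\ref{thmcirc} and~\ref{thmreg}.

\section{Preliminaries}\label{secprelim}

Our general references are \cite{Schneider} for convex bodies and \cite{Maggi} for sets of finite perimeter.
A convex body is a compact convex set with nonempty interior. The closed ball with centre $x$ and radius $s$ is
$B(x,s)$, and $B^n=B(o,1)$ has volume $\kappa_n$ and boundary $\Sph$. Integrals over $\Sph$ are taken with respect
to the Hausdorff measure $\cH^{n-1}$.

We use $P$ for the perimeter in the sense of De Giorgi. For a finite union $U$ of convex bodies, this equals
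$\cH^{n-1}(\partial U)$. In fact, at almost every point of $\partial U$ the bodies containing it have unique normals
which agree up to sign, and almost every point with two opposite normals is interior to $U$. Thus $U$ has
density $1/2$ at almost every boundary point.

For a convex body $K$ and a bounded set $E$ of finite perimeter, let
$$
\Phi_K(E)=P(E)-\lambda(K)V(E).
$$
This functional is invariant under isometries and vanishes on the copies of $K$. The body $K$ is a Keleti body if and only if
$\Phi_K\le0$ on all finite unions of copies. Since $P(W\cup E)+P(W\cap E)\le P(W)+P(E)$, we have
\begin{equation}\label{submod}
\Phi_K(W\cup E)\le\Phi_K(W)+\Phi_K(E)-\Phi_K(W\cap E).
\end{equation}

The inequality in the following proposition is due to Giusti \cite{Giusti} for $n=2$ and to Alter, Caselles and Chambolle
\cite{ACC} in general. The description of equality is the uniqueness of the Cheeger set of a convex body,
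proved by Alter and Caselles \cite{AC} (see \cite{KLR} for $n=2$).

\begin{proposition}\label{propcheeger}
Let $K$ be a convex body of class $C^2$ with $H\le\lambda(K)$ on $\partial K$. Then $\Phi_K(E)\ge0$ for every
set $E\subset K$ of finite perimeter, with equality only if $V(E)=0$ or $V(E)=V(K)$.
\end{proposition}

For a compact set $E$ which is starshaped with respect to $o$, the radial function is
$\rho_E(u)=\max\{t\ge0:tu\in E\}$, $u\in\Sph$. If $E$ is a finite union of convex bodies with $o$ in their interiors,
then $\rho_E$ is the maximum of their radial functions. It is Lipschitz, and
\begin{equation}\label{radial}
V(E)=\frac1n\int_{\Sph}\rho_E^n,\qquad
P(E)=\int_{\Sph}\rho_E^{n-2}\sqrt{\rho_E^2+|\nabla\rho_E|^2},
\end{equation}
where $\nabla$ is the spherical gradient. Suppose that $K$ is a convex body with $o$ in its interior and that $\rho_K$ is differentiable
at $u$. If $\nu$ is the outer unit normal of $K$ at $\rho_K(u)u$, then
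\begin{equation}\label{gradient}
\nabla\rho_K(u)=\rho_K(u)\left(u-\frac{\nu}{\langle\nu,u\rangle}\right).
\end{equation}
Limits of supporting hyperplanes of convergent convex bodies support the limit body. Hence \eqref{gradient} gives
\begin{equation}\label{conv}
\|\rho_K-\rho_{K_0}\|_\infty+\|\nabla\rho_K-\nabla\rho_{K_0}\|_\infty\to0\qquad\text{as }K\to K_0,
\end{equation}
whenever $K_0$ is of class $C^1$ and has $o$ in its interior. The suprema are taken over the points of differentiability.

On the group of isometries of $\R^n$ we use the left invariant metric
$$
d(g,h)=\max\{|gx-hx|:x\in B^n\},\qquad |g|=d(g,\mathrm{id}).
$$
Its closed balls are compact. If $gx=Ax+t$, then $\|A-I\|\le|g|$. For a set $S$ of isometries, we write
$SK=\bigcup_{g\in S}gK$.

\section{Proofs of Theorem~\ref{thmsmooth} and Theorem~\ref{thmopen}}\label{secpos}

\begin{proof}[Proof of Theorem~\ref{thmsmooth}]
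Let $K'$ be a copy of $K$ and let $W$ be a bounded set of finite perimeter. By \eqref{submod} and
Proposition~\ref{propcheeger},
$$
\Phi_K(W\cup K')\le\Phi_K(W)-\Phi_K(W\cap K')\le\Phi_K(W).
$$
Adding the copies which form $U$ successively to a subset $Z$ of $U$, we obtain
\begin{equation}\label{minimizer}
\Phi_K(U)\le\Phi_K(Z)\qquad\text{for every $Z\subset U$ of finite perimeter.}
\end{equation}
The choice $Z=\emptyset$ yields the asserted inequality. If distinct copies $K',K''$ have a common interior point,
then Proposition~\ref{propcheeger} gives $\Phi_K(U)\le\Phi_K(K'\cup K'')\le-\Phi_K(K'\cap K'')<0$.
\end{proof}

For a body $K$ near $K_0$, adding one copy may increase $\Phi_K$, and the number of copies is unbounded.
We therefore group the copies into clusters of nearly coincident ones. We show that $\Phi_K\le0$ on each cluster and that
adding a whole cluster increases $\Phi_K$ by very little. These small increases are then paid for by pairs of copies
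which overlap substantially.

For the rest of this section, $K_0$ is as in Theorem~\ref{thmopen}. After applying a homothety, we have
$3rB^n\subset K_0\subset\frac12B^n$ for some $r>0$. We only consider convex bodies $K$ with
$$
2rB^n\subset K\subset B^n,\qquad\lambda(K)\le2\lambda(K_0).
$$
Then $rB^n\subset gK\subset2B^n$ whenever $|g|\le r$. The positive constants $c,c_1,c_2,\ldots$ depend only on $K_0$,
and $c$ may change from line to line.

\begin{lemma}\label{lemdisplace}
If $K$ is sufficiently close to $K_0$, then $V(gK\setminus K)\ge c_1|g|$ for all isometries $g$ with $|g|\le1$.
\end{lemma}

\begin{proof}
The function $h\mapsto V(hK_0\setminus K_0)$ is continuous, positive for $h\ne\mathrm{id}$, and equal to $V(K_0)$
outside a compact set. Let $2c_1>0$ be its infimum over $|h|\ge1/4$. If the symmetric difference of $K$ and $K_0$ has
volume at most $c_1/2$, then $V(hK\setminus K)\ge c_1$ for $|h|\ge1/4$.

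Let $gx=Ax+t$ with $0<|g|\le1$, and put $k=\lfloor1/|g|\rfloor$. We have
$$
g^kx-x=\sum_{j=0}^{k-1}A^j(gx-x),\qquad
\Big\|\sum_{j=0}^{k-1}A^j-kI\Big\|\le\frac{k(k-1)}2\,|g|\le\frac k2 .
$$
Hence $|g^k|\ge k|g|/2\ge1/4$, and therefore
$$
c_1\le V(g^kK\setminus K)\le\sum_{j=0}^{k-1}V(g^{j+1}K\setminus g^jK)=k\,V(gK\setminus K)\le\frac{V(gK\setminus K)}{|g|}.
\qedhere
$$
\end{proof}

The constant in the next estimate does not depend on the number of isometries, and no smoothness of $K$ is required.

\begin{lemma}\label{lemosc}
If $S$ is a finite set of isometries with $|g|\le\delta\le r$ for all $g\in S$, then
$$
\int_{\Sph}\max_{g\in S}|\nabla\rho_{gK}-\nabla\rho_K|\le c_2\delta .
$$
\end{lemma}

\begin{proof}
The gauge function $p$ of $K$ is convex, positively homogeneous and $(1/r)$-Lipschitz. Let $\omega(x,s)$ be the
diameter of the set of all subgradients of $p$ at points of $B(x,s)$. We first show that
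\begin{equation}\label{omega}
\int_{2B^n}\omega(x,s)\,dx\le cs\qquad\text{for }s>0.
\end{equation}
Let $\bar p(x)$ be the mean of $p$ over $B(x,3s)$. Fix $x$, and subtract from $p$ an affine function supporting it at $x$.
The result is a convex function $f\ge0$ with mean $\bar p(x)-p(x)$ over $B(x,3s)$. For $y\in B(x,2s)$, the value $f(y)$ is
at most the mean of $f$ over $B(y,s)$, and hence at most $3^n(\bar p(x)-p(x))$. It follows that
$$
\omega(x,s)\le\frac2s\max_{B(x,2s)}f\le\frac{2\cdot3^n}{s}\,(\bar p(x)-p(x)).
$$
The difference $\bar p(x)-p(x)$ is the mean of $\frac12(p(x+z)+p(x-z))-p(x)$ over $|z|\le3s$. By telescoping, the integral of this
second difference over any segment parallel to $z$ is at most $|z|^2/r$. Now \eqref{omega} follows from Fubini's theorem.

Let $u$ be a point at which $\rho_K$ and all $\rho_{gK}$, $g\in S$, are differentiable. For $g\in S$, consider the boundary points
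$x=\rho_K(u)u$ and $y=g^{-1}(\rho_{gK}(u)u)$ of $K$. Since $K$ and $gK$ contain $rB^n$ and have Hausdorff distance at most $\delta$, we have
$|\rho_{gK}(u)-\rho_K(u)|\le c\delta$, and thus $|x-y|\le c\delta$. The unit normals of $K$ at $x$ and $y$ are
normalized subgradients of $p$, and these subgradients have length at least $1$. The normal of $gK$ at $gy$ differs from that of $K$ at
$y$ by at most $\delta$. In \eqref{gradient} we have $\langle\nu,u\rangle\ge r/2$ for both bodies. Therefore
$$
|\nabla\rho_{gK}(u)-\nabla\rho_K(u)|\le c\,(\delta+\omega(x,c\delta)).
$$
By the homogeneity of $p$, we have $\omega(x,s)\le\omega(tu,s/r)$ for $t\in[1,2]$. Integrating over $u$ and $t$
and using \eqref{omega}, we obtain the assertion.
\end{proof}

\begin{lemma}\label{lemcluster}
There is some $\delta_0\in(0,r]$ with the following property. If $K$ is sufficiently close to $K_0$, and $S$ is a finite set of
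isometries with $\mathrm{id}\in S$ and $|g|\le\delta_0$ for all $g\in S$, then $\Phi_K(SK)\le0$.
\end{lemma}

\begin{proof}
Put $\delta=\max_{g\in S}|g|$ and $\varphi=\rho_{SK}-\rho_K\ge0$. At almost every point, the value and the gradient of
$\rho_{SK}$ agree with those of some $\rho_{gK}$, $g\in S$. By Lemma~\ref{lemdisplace} and \eqref{radial},
$c_1\delta\le V(SK\setminus K)\le2^{n-1}\int\varphi$. Hence Lemma~\ref{lemosc} yields
\begin{equation}\label{reverse}
\int_{\Sph}|\nabla\varphi|\le c_3\int_{\Sph}\varphi .
\end{equation}

Let $L_\lambda(\rho,\xi)=\rho^{n-2}\sqrt{\rho^2+|\xi|^2}-\lambda\rho^n/n$, so that
$\Phi_K(SK)=\int L_{\lambda(K)}(\rho_{SK},\nabla\rho_{SK})$. Let $a$ and $b$ be the partial derivatives of
$L_{\lambda(K_0)}$ with respect to $\rho$ and $\xi$, evaluated at $(\rho_{K_0},\nabla\rho_{K_0})$. Then $b$ is a $C^1$
tangent vector field on $\Sph$, and the first variation formula for the surface area shows that
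$$
a-\operatorname{div}b=(H-\lambda(K_0))\,\rho_{K_0}^{n-1}\le-c_4 ,
$$
where $H$ is evaluated at $\rho_{K_0}(u)u\in\partial K_0$.

Put $\eps=c_4/(1+c_3)$. By \eqref{conv}, we can choose $\delta_0$ and a neighbourhood of $K_0$ such that, almost everywhere, the partial
derivatives of $L_{\lambda(K)}$ differ from $a$ and $b$ by at most $\eps$ along the segment from $(\rho_K,\nabla\rho_K)$ to
$(\rho_{SK},\nabla\rho_{SK})$. Using $\Phi_K(K)=0$, integration by parts and \eqref{reverse}, we get
$$
\Phi_K(SK)\le\int_{\Sph}\big(a\varphi+\langle b,\nabla\varphi\rangle\big)+\eps\int_{\Sph}\big(\varphi+|\nabla\varphi|\big)
\le\big(-c_4+\eps(1+c_3)\big)\int_{\Sph}\varphi=0.\qedhere
$$
\end{proof}

We also need an approximate version of \eqref{minimizer}.

\begin{lemma}\label{lemapprox}
Let $\eps>0$. If $K$ is sufficiently close to $K_0$, then $\Phi_K(SK)\le\Phi_K(Z)+\eps$ for every nonempty finite set $S$ of
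isometries $g$ with $|g|\le r$ and every $Z\subset SK$ of finite perimeter.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $K_j,S_j,Z_j$ with $K_j\to K_0$. We may assume that $S_j$ converges to a compact set $S$
in the Hausdorff metric. Both $\rho_{S_jK_j}$ and $\rho_{S_jK_0}$ converge uniformly to the Lipschitz function
$\rho=\max_{g\in S}\rho_{gK_0}$.

We claim that their gradients converge almost everywhere to $\nabla\rho$. Let $u$ be a point at which $\rho$, all
$\rho_{S_jK_j}$ and all $\rho_{gK_j}$, $g\in S_j$, are differentiable. Choose $g_j\in S_j$ with
$\rho_{g_jK_j}(u)=\rho_{S_jK_j}(u)$. Then the gradients of these two functions also agree at $u$. If a subsequence of $(g_j)$ converges to $g$,
then $g\in S$ and $\rho_{gK_0}(u)=\rho(u)$. Since $\rho_{gK_0}\le\rho$, it follows that $\nabla\rho_{gK_0}(u)=\nabla\rho(u)$.
Hence \eqref{conv} gives $\nabla\rho_{S_jK_j}(u)\to\nabla\rho(u)$. The same argument applies to $S_jK_0$.

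The gradients are uniformly bounded, so \eqref{radial} shows that
$\Phi_{K_j}(S_jK_j)-\Phi_{K_0}(S_jK_0)\to0$. Choose $\mu_j\le1$ with $\mu_j\to1$ and $\mu_jS_jK_j\subset S_jK_0$.
Since $P(Z_j)\ge P(\mu_jZ_j)$, an application of \eqref{minimizer} to $K_0$ yields
$$
\Phi_{K_j}(Z_j)\ge\Phi_{K_0}(\mu_jZ_j)-o(1)\ge\Phi_{K_0}(S_jK_0)-o(1)=\Phi_{K_j}(S_jK_j)-o(1),
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopen}]
By the isoperimetric inequality, there is some $v_0>0$ such that
\begin{equation}\label{small}
\Phi_K(Z)\ge0\qquad\text{whenever }V(Z)\le v_0 .
\end{equation}
We fix $\tau\in(0,\frac12)$ with $((1+\tau)^n-(1-2\tau)^n)\kappa_n\le v_0$, and then $\delta_0\le\tau r$ as in
Lemma~\ref{lemcluster}. Let $N$ be an upper bound for the number of isometries in a $d$-ball of radius $8$ whose mutual
distances exceed $\delta_0$.

Next we observe that there is some $c_5>0$ such that, for $K$ sufficiently close to $K_0$,
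\begin{equation}\label{gain}
\Phi_K(K\cap hK)\ge c_5\qquad\text{if }|h|\ge\delta_0\text{ and }hK\cap(1-\tau)K\ne\emptyset .
\end{equation}
Otherwise there are $K_j\to K_0$ and $h_j\to h$ satisfying these two conditions, with $\limsup\Phi_{K_j}(K_j\cap h_jK_j)\le0$.
Then $hK_0$ meets the interior of $K_0$, so the convex bodies $K_j\cap h_jK_j$ converge to the convex body $K_0\cap hK_0$.
This body differs from $K_0$ because $h\ne\mathrm{id}$, and we get a contradiction to Proposition~\ref{propcheeger}.

Let $K$ be so close to $K_0$ that \eqref{gain}, Lemma~\ref{lemcluster} and Lemma~\ref{lemapprox} with $\eps=c_5/N$ all apply.
Let $U=GK$, where $G$ is a finite set of isometries. We choose a maximal subset $\{g_1,\ldots,g_M\}$ of $G$ with mutual distances
greater than $\delta_0$, and we define
$$
K_i=g_iK,\qquad E_i=\bigcup\{gK:\ g\in G,\ d(g,g_i)\le\delta_0\},\qquad i=1,\ldots,M.
$$
Then $U=E_1\cup\cdots\cup E_M$ and $E_i\subset K_i+\tau rB^n\subset g_i((1+\tau)K)$. We call a pair of distinct indices $i,j$
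a \emph{link} if $K_i$ meets $g_j((1-\tau)K)$ or $K_j$ meets $g_i((1-\tau)K)$. For a link, \eqref{submod} and \eqref{gain} give
$\Phi_K(K_i\cup K_j)\le-c_5$.

Choose a maximal system of links for which the sets $K_i\cup K_j$ are pairwise disjoint. Let $q\ge0$ be the number of
these links and $W_0$ the union of the corresponding sets. Then
$$
\Phi_K(W_0)\le-c_5q .
$$
If an index $j$ belongs to some link, then by maximality the set corresponding to that link meets the set $K_i\cup K_{i'}$ of a chosen link. Thus
$|g_jo-g_io|\le6$ and $d(g_i,g_j)\le8$. Consequently, at most $Nq$ indices belong to links. We add the clusters $E_j$ with
these indices to $W_0$, one at a time. By \eqref{submod} and Lemma~\ref{lemapprox}, each step increases $\Phi_K$ by at most $\eps$.
The resulting set $W_1$ satisfies
$$
\Phi_K(W_1)\le-c_5q+Nq\eps=0 .
$$

Finally, we add the remaining clusters. If $j$ belongs to no link, then no $E_i$ with $i\ne j$ meets $g_j((1-2\tau)K)$,
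since otherwise $K_i$ would meet $g_j((1-\tau)K)$. By the choice of $\tau$, the intersection of $E_j$ with the union of all other
clusters has volume at most $v_0$. Hence \eqref{submod}, \eqref{small} and Lemma~\ref{lemcluster} show that adding $E_j$ does not
increase $\Phi_K$. We conclude that $\Phi_K(U)\le0$.

For the last assertion of the theorem, let $Q$ be a convex body of class $C^2_+$ without nontrivial symmetries, for
instance a close approximation of a simplex with distinct edge lengths. Every symmetry of $K_0=B^n+tQ$, $t>0$, is a symmetry of $tQ$, by the
cancellation law for Minkowski addition. For small $t$, the body $K_0$ is close to $B^n$ and satisfies $H<\lambda(K_0)$.
It remains to approximate $K_0$ by polytopes.
\end{proof}

\section{Proof of Theorem~\ref{thmcirc}}\label{seccirc}

In this section and the next, $K$ is a polytope all of whose facets touch $B^n$. Then $\lambda(K)=n$, and dilating $K$ moves all
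facets with the same speed. This allows us to replace the perimeter by the derivative of a volume, as in the classical case of
balls \cite{Kneser}. It also lets us work with infinite families of copies.

\begin{lemma}\label{lemmono}
Suppose that $\gamma=\gamma(K)<\infty$. Let $\mathcal F\subset SO(n)\times\R^n$ be compact and nonempty, and let
$$
U_s=\bigcup_{(A,t)\in\mathcal F}(sAK+t),\qquad f(s)=V(U_s),\qquad s>0.
$$
Then $s^{-n\gamma}f(s)$ is nonincreasing. In particular, if $K$ is a Keleti body, then
\begin{equation}\label{concentric}
V\Big(\bigcup_{(A,t)\in\mathcal F}(AK+t)\Big)\ge V\Big(\bigcup_{(A,t)\in\mathcal F}AK\Big).
\end{equation}
\end{lemma}

\begin{proof}
First let $\mathcal F$ be finite. The set $(s+\eps)K$ contains $sK+\eps B^n$, and the difference lies within
distance $O(\eps)$ of the $(n-2)$-faces of $sK$. Since $U_s$ is a finite union of polytopes, it follows that
$$
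f(s+\eps)=V(U_s+\eps B^n)+O(\eps^2)=f(s)+\eps P(U_s)+O(\eps^2)\qquad\text{as }\eps\downarrow0.
$$
The right derivative of the continuous function $f$ is therefore $P(U_s)\le\gamma n f(s)/s$, which gives the monotonicity.

In the general case, let $s_1<s_2<s_3$. If $\mathcal F'\subset\mathcal F$ is a sufficiently fine finite net, then its union with
parameter $s_3$ contains $U_{s_2}$. Hence $f(s_2)\le(s_3/s_1)^{n\gamma}f(s_1)$, and we let $s_3\downarrow s_2$.

If $\gamma=1$, then $f(1)\ge s^{-n}f(s)=V(\bigcup(AK+t/s))$ for $s\ge1$. For any $\mu\in(0,1)$ and large $s$, the last union contains
$\mu\bigcup AK$. This proves \eqref{concentric}.
\end{proof}

It is thus enough to find translations which decrease the volume of a union of concentric copies. Let $R=\max\{|x|:x\in K\}>1$, and let
$\cV$ be the set of vertices of $K$ of norm $R$. Below, $c$ and $C$ denote positive constants which may change from line to line and do not depend on the
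small parameters $\ell$, $a$ and $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thmcirc} for $n=2$]
We rotate $K$ through a small angle while its centre runs clockwise along a small loop.
Let $v_j=Re^{i\phi_j}$, $j=1,\ldots,q$, be the points of $\cV$. We regard radial functions as functions of the polar angle.
There is some $\psi_0>0$ such that $\rho_K$ is smooth with positive derivative on $[\phi_j-2\psi_0,\phi_j]$ and smooth with negative
derivative on $[\phi_j,\phi_j+2\psi_0]$, for every $j$. At angular distance at least $\psi_0/2$ from all $\phi_j$, we have $\rho_K\le R-c$.

Fix a small $\ell\in(0,\psi_0/4)$. Let $\Theta$ be the set of angles at distance at least $3\ell$ from all differences $\phi_j-\phi_{j'}$,
modulo $2\pi$, and put $W=\bigcup_{\theta\in\Theta}e^{i\theta}K$. Every angle is within $6q^2\ell$ of $\Theta$, and so
$\rho_W\ge R-C\ell$. Moreover, $\rho_W<R$ on the intervals $[\phi_j-\ell,\phi_j+\ell]$.

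Choose a $C^1$ function $z:\R\to\C$ which vanishes outside $(-\ell,\ell)$ and satisfies $\int\det(z,z')<0$. For small real $a$, let
$$
K_\theta=e^{i\theta}K+az(\theta),\qquad p_j(\theta)=e^{i\theta}v_j+az(\theta),\qquad
X_a=W\cup\bigcup_{|\theta|\le2\ell}K_\theta .
$$
The argument of the vertex $p_j(\theta)$ of $K_\theta$ increases strictly with $\theta$. We compare $\rho_{X_a}(\phi)$ with $\rho_{X_0}(\phi)$.

If $\phi$ has distance at least $\psi_0$ from all $\phi_j$, then $\rho_{K_\theta}(\phi)\le R-c+O(a)<\rho_W(\phi)$ for $|\theta|\le2\ell$, so the two values agree.
Now let $|\phi-\phi_j|<\psi_0$. The ray of direction $\phi$ leaves $K_\theta$ through one of the two sides at $p_j(\theta)$.
For either side, the derivative of $\rho_{K_\theta}(\phi)$ with respect to $\theta$ is within $O(a)$ of a quantity bounded away from zero.
Hence $\rho_{K_\theta}(\phi)$ increases with $\theta$ until $p_j(\theta)$ crosses the ray, and it decreases afterwards.
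If $|\phi-\phi_j|\ge\ell$, then the maximum over $|\theta|\le2\ell$ is attained where $z$ vanishes, and it does not depend on $a$.
If $|\phi-\phi_j|\le\ell$, then the maximum is attained at the crossing, and it exceeds $\rho_W(\phi)$ for small $a$.

Thus $\partial X_a$ arises from $\partial X_0$ by replacing $q$ circular arcs by the curves $p_j|_{[-\ell,\ell]}$. Therefore
$$
V(X_a)-V(X_0)=\frac12\sum_{j=1}^q\int_{-\ell}^{\ell}\big(\det(p_j,p_j')-R^2\big)\,d\theta
=\alpha a+\frac{qa^2}{2}\int_{-\ell}^{\ell}\det(z,z')\,d\theta
$$
with some real $\alpha$ independent of $a$. For small $a\ne0$ with $\alpha a\le0$, this is negative, so \eqref{concentric} fails.
\end{proof}

In higher dimensions, it suffices to translate a single copy. We first construct a union of concentric copies which
covers the ball $RB^n$ except near two antipodal points.

\begin{lemma}\label{lemholes}
Let $n\ge3$ and $v\in\cV$. For small $\ell>0$, let $W$ be the union of all $AK$ with $A\in SO(n)$ and
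$\dist(A\cV,\{v,-v\})\ge\ell$. Then
$$
W\cap B(v,c\ell)=\emptyset\qquad\text{and}\qquad RB^n\setminus W\subset B(v,C\ell)\cup B(-v,C\ell).
$$
\end{lemma}

\begin{proof}
If $x=\sum\mu_yy$ is a convex combination of the vertices $y$ of $K$, then
$$
R^2-|x|^2=\sum_y\mu_y(R^2-|y|^2)+\frac12\sum_{y,y'}\mu_y\mu_{y'}|y-y'|^2 .
$$
Let $y_0$ be a vertex with the largest coefficient. The right side is at least $c$ if $y_0\notin\cV$, and at least $c|x-y_0|$
in any case. Hence
\begin{equation}\label{growth}
\dist(x,\cV)\le C(R-|x|)\qquad\text{for }x\in K.
\end{equation}
For $x\in AK$, this gives $\dist(v,A\cV)\le(C+1)|x-v|$, which proves the first assertion.

Let $|y|=R$ and $\dist(y,\{v,-v\})\ge\ell$. If $A$ is a uniform random rotation with $Av=y$, then each
point of $\cV\setminus\{v,-v\}$ is mapped to a uniform point of an $(n-2)$-sphere of fixed positive radius. Since $n\ge3$,
the probability that one of these images is within $\ell$ of $\{v,-v\}$ tends to zero as $\ell\to0$, uniformly in $y$.
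So for small $\ell$, the set $W$ contains the convex hull of $B^n\cup\{y\}$ for every such $y$.

Now let $x=(1-\mu)y\notin W$ with $|y|=R$ and $\mu\in[0,1]$. Then $y$ is within $\ell$ of $v$ or $-v$. There is a point $y'$ of norm $R$ with
$\dist(y',\{v,-v\})=\ell$ and $|y-y'|\le2\ell$. As $W$ contains $B((1-\mu)y',\mu)$, we must have $\mu<2\ell$.
This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcirc} for $n\ge3$]
Fix $v\in\cV$. If $-v\in K$, then also $-v\in\cV$. The outer unit normal $\nu$ of a facet containing $v$ or $-v$ satisfies
$|\langle\nu,v\rangle|=1<R$, so it is not parallel to $v$. We can therefore choose $w\perp v$ with $|w|=R$ such that
$\langle w,\nu\rangle\ne0$ for all these finitely many normals. Let $b>0$ be the minimum of $|\langle w,\nu\rangle|$ among them.

Let $A_\theta$ be the rotation through the angle $\theta$ in the plane spanned by $v$ and $w$, in the direction from $v$ to $w$.
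For $0<\Delta\le\ell$, $\sigma=\pm1$ and $|j|\le2$, we have
\begin{equation}\label{rot}
A_{j\Delta}x=x+j\sigma\Delta w+O(\Delta\ell)\qquad\text{for }x\in B(\sigma v,C\ell).
\end{equation}
With $W$ as in Lemma~\ref{lemholes}, put
$$
X=W\cup A_{-2\Delta}K\cup A_{-\Delta}K\cup A_{\Delta}K\cup A_{2\Delta}K.
$$
We show that, if $\ell$ is small and $\Delta$ is small enough in terms of $\ell$, then
\begin{align}
V(K\setminus X)&\ge c\,\Delta^2\ell^{n-2},\label{lower}\\
V((K+\Delta w)\setminus X)&\le C\Delta^2\ell^{n-1}+C\Delta^n.\label{upper}
\end{align}
Since $n\ge3$, we can then choose first $\ell$ and then $\Delta$ so that $V(X\cup(K+\Delta w))<V(X\cup K)$. Thus \eqref{concentric} fails.

\medskip\noindent
{\bf Step 1.} We prove \eqref{lower}. The vector $v$ is an outer normal of $K$ at $v$, so it is a nonnegative combination of the
normals $\nu$ of the facets through $v$. Since $\langle w,v\rangle=0$, both signs occur among the numbers $\langle w,\nu\rangle$.
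The facets through a vertex are connected by way of the $(n-2)$-faces through it. Hence some $(n-2)$-face containing $v$ lies in two facets
with normals $\nu_+$ and $\nu_-$ such that $\langle w,\nu_+\rangle\ge b$ and $\langle w,\nu_-\rangle\le-b$.

Consider the points $x\in K\cap B(v,c\ell)$ with $\langle x,\nu_\pm\rangle\ge1-b\Delta/2$. They do not belong to $W$. For small $\ell$ and
$j=1,2$, \eqref{rot} gives $\langle A_{j\Delta}x,\nu_+\rangle>1$ and $\langle A_{-j\Delta}x,\nu_-\rangle>1$. So these points
lie outside $X$. They fill a wedge of thickness of order $\Delta$ along the part of the $(n-2)$-face within $B(v,c\ell)$, and this wedge has volume
at least $c\Delta^2\ell^{n-2}$ for small $\Delta$.

\medskip\noindent
{\bf Step 2.} We prove \eqref{upper}. Let $x\in K$ and $y=x+\Delta w\notin X$. If $|y|>R$, then $\dist(x,\cV)\le C\Delta$ by
\eqref{growth}. These points contribute at most $C\Delta^n$.

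Otherwise $y\in B(\sigma v,C\ell)$ for some $\sigma=\pm1$, by Lemma~\ref{lemholes}. For small $\ell$, this implies that $\sigma v\in K$,
and near $\sigma v$ the polytope $K$ is determined by the facets through $\sigma v$. For $j\in\{-1,1,2\}$, we have
$$
A_{-j\sigma\Delta}\,y=x+(1-j)\Delta w+O(\Delta\ell)\notin K.
$$
Hence there is a facet through $\sigma v$ whose normal $\nu_j$ satisfies
$$
0\le1-\langle x,\nu_j\rangle\le(1-j)\Delta\langle w,\nu_j\rangle+C\Delta\ell .
$$
For small $\ell$, it follows that $\langle w,\nu_2\rangle<0<\langle w,\nu_{-1}\rangle$. So one of the normals $\nu_2,\nu_{-1}$ differs from
$\nu_1$. The point $x$ is within $C\Delta$ of the hyperplane of the corresponding facet, and within $C\Delta\ell$ of the hyperplane with normal $\nu_1$.
Two distinct facets with a common vertex are not parallel. Thus $x$ lies in one of finitely many sets of volume at most
$C\Delta\cdot\Delta\ell\cdot\ell^{n-2}$, which completes the proof.
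\end{proof}

\section{Proof of Theorem~\ref{thmreg}}\label{secreg}

We may assume that $K$ has inradius $1$ and vertices $Re^{2\pi il/m}$, $l=1,\ldots,m$, where $R=1/\cos\frac\pi m$. Then $\lambda(K)=2$.

\begin{proof}[Proof of Theorem~\ref{thmreg} (i)]
Note that $k\ge3$. Put $\Delta=2\pi/(km)$ and $\beta=2\pi/m-\Delta$, and write $U_a$ for the union in question.
In each direction, the boundary of $U_0$ belongs to a copy having a vertex nearest to that direction. So $U_0$ is a star-shaped polygon whose
convex vertices are the $km$ vertices of the copies. Between two consecutive ones there is a reflex vertex, where exactly two sides cross transversally.
All sides of $U_0$ lie on tangents of the unit circle, and hence $P(U_0)=2V(U_0)$.

For small $a$, the polygon $U_a$ has the same structure, with convex vertices
$$
p_s=Re^{is\Delta}+ae^{-ims\Delta},\qquad s=0,\ldots,km-1 .
$$
The boundary from $p_s$ to $p_{s+1}$ consists of two segments with directions $\tau_se^{i\beta/2}$ and $\tau_se^{-i\beta/2}$, where
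$\tau_s=ie^{i(s+1/2)\Delta}$. If their lengths are $x_s$ and $y_s$, then
$$
(x_s+y_s)\cos\frac\beta2+i(x_s-y_s)\sin\frac\beta2=\frac{p_{s+1}-p_s}{\tau_s}
=2R\sin\frac\Delta2-2a\sin\frac\pi k\;e^{-i(m+1)(s+1/2)\Delta}.
$$
Since $km>2(m+1)$, both $e^{i(m+1)s\Delta}$ and its square sum to zero over $s$. Consequently,
$P(U_a)=\sum(x_s+y_s)$ does not depend on $a$.

The area of $U_a$ is the area of the polygon with vertices $p_s$, minus the areas $\frac12x_sy_s\sin\beta$ of the notches. The former is
$$
\frac12\sum_s\det(p_s,p_{s+1})=\frac{km}2\left(R^2\sin\Delta-|a|^2\sin\frac{2\pi}k\right).
$$
Using $4x_sy_s=(x_s+y_s)^2-(x_s-y_s)^2$, we find that the total area of the notches exceeds its value at $a=0$ by
$$
\frac{km}{4}\,|a|^2\sin^2\frac\pi k\,\sin\beta\left(\frac1{\cos^2(\beta/2)}-\frac1{\sin^2(\beta/2)}\right)
=-km|a|^2\sin^2\frac\pi k\,\cot\beta .
$$
Therefore
$$
V(U_a)=V(U_0)-km|a|^2\,\frac{\sin(\pi/k)\sin(\beta-\pi/k)}{\sin\beta}.
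$$
We have $\beta<\pi$, and $\beta>\pi/k$ is equivalent to $k>m/2+1$. Hence $V(U_a)<V(U_0)$ and $\lambda(U_a)>2$ for small $a\ne0$.
\end{proof}

For part (ii), we pass to a continuous family of copies, whose union is bounded by a hypotrochoid.

\begin{lemma}\label{lemhypo}
If $0\le a\le(R-1)/2$, then the union of the polygons $K_\theta=e^{i\theta}K+ae^{-im\theta}$, $\theta\in\R$, has area $\pi(R^2-ma^2)$.
\end{lemma}

\begin{proof}
The point $p(\theta)=Re^{i\theta}+ae^{-im\theta}$ is a vertex of $K_\theta$. Since $ma/R\le m\sin^2\frac{\pi}{2m}<1$, we have
$$
\det(p,p')=R^2-ma^2-(m-1)Ra\cos((m+1)\theta)\ge(R-ma)(R+a)>0 .
$$
So $p$ bounds a region $D$ which is starshaped with respect to $o$ and has area $\pi(R^2-ma^2)$. As $a\le1/2$, each $K_\theta$ contains $o$ in its
interior, and hence the union contains $D$. For the reverse inclusion, it suffices to show that $p(\theta)$ is never an interior point of any $K_{\theta'}$.

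Since $K_{\theta'}$ has period $2\pi/m$ in $\theta'$, we may assume that $\theta-\theta'=\pi/m+\psi$ with $|\psi|\le\pi/m$. The vector
$\nu=e^{i(\theta'+\pi/m)}$ is the outer normal of a side of $K_{\theta'}$, and
$$
\langle p(\theta)-ae^{-im\theta'},\nu\rangle\ge R\cos\psi-a\,|e^{-im\theta}-e^{-im\theta'}|\ge R\cos\psi-(R-1)\cos\frac{m\psi}2 .
$$
We have to show that the right side is at least $1$. With $|\psi|=x\pi/m$ and $x\in[0,1]$, this is equivalent to
$$
\frac{\sin(x\pi/(2m))}{\sin(\pi/(2m))}\le\frac{\sin(x\pi/4)}{\sin(\pi/4)} .
$$
This inequality holds because $\alpha\mapsto\sin(x\alpha)/\sin\alpha$ is nondecreasing on $(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmreg} (ii)]
We may assume that $\gamma(K)<\infty$. Let $a=(R-1)/2$, and apply Lemma~\ref{lemmono} to the family of all pairs $(e^{i\theta},ae^{-im\theta})$.
By Lemma~\ref{lemhypo} and scaling, $f(s)=\pi(s^2R^2-ma^2)$ for $s\ge1$. Taking the right derivative of $s^{-2\gamma(K)}f(s)$ at $s=1$, we obtain
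$$
\gamma(K)\ge\frac{R^2}{R^2-ma^2}=\frac1{1-m\sin^4\frac{\pi}{2m}} .
$$
For $m=4$, the last denominator is $\sqrt2-\frac12$. Since the unit square has ratio $4$, the final assertion follows.
\end{proof}

\end{document}
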